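\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\oeps}{\overline\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ze}{\zeta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}

\begin{document}

\title{\textbf{Two-bubble nodal solutions to slightly subcritical problems with a Hardy term: the optimal range of the coefficient}}
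\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}\ \ We determine for which coefficients $\mu=\mu(\eps)$ the Dirichlet problem for
\[
-\De u-\mu\frac{u}{|x|^2}=|u|^{2^*-2-\eps}u
\]
in a bounded domain $\Om\subset\R^N$, $N\ge3$, has solutions with a positive bubble centered at $0\in\Om$ and a negative bubble at another point, as $\eps\to0^+$. For $\mu=\mu_0\eps^\al$ with $\al>0$, they exist in all domains and for all $\mu_0>0$ if and only if $\frac{N-4}{N-2}<\al<\frac{N-1}{N-2}$. This extends a theorem of Bartsch and Guo from $N\ge7$ to all dimensions, and corrects it, since the upper bound is missing there. In noncontractible domains we remove the lower bound. For $N=3$ we allow fixed small $\mu>0$. For $N\ge4$ and fixed nonresonant $\mu<0$ the solutions exist in every domain, and the negative bubble moves to the boundary. We classify the possible rates and locations, and for $N\ge4$ we find the exact threshold constant in the ball.

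\section{Introduction}

Let $\Om\subset\R^N$, $N\ge3$, be a smooth bounded domain containing the origin, and put $m=\frac{N-2}2$ and $2^*=\frac{2N}{N-2}$. For $\mu$ below the Hardy constant $m^2$ we consider
\begin{equation}\label{pro}
-\De u-\mu\frac{u}{|x|^2}=|u|^{2^*-2-\eps}u\quad\text{in }\Om,\qquad u\in H^1_0(\Om).
\end{equation}
We ask for which $\mu=\mu(\eps)$ there are solutions that blow up positively at the origin and negatively at one other point as $\eps\to0^+$.

For $\mu=0$, solutions with two bubbles of opposite signs were constructed by Bartsch, Micheletti and Pistoia \cite{BMP} and classified in \cite{BEP}; see \cite{RVW} for recent work on more bubbles. For $\mu\neq0$ our question was first studied by Bartsch and Guo \cite{BG,BG1}. Their main theorem \cite[Theorem 1.1]{BG} asserts existence if $N\ge7$, $\mu=\mu_0\eps^\al$, $\mu_0>0$ and $\al>\frac{N-4}{N-2}$. Both bubbles then have scale $\eps^{1/(N-2)}$. Bubble towers and symmetric configurations are treated in \cite{BG,BG2,BG3}. For the critical equation with a linear perturbation and fixed $\mu$, Esposito, Ghoussoub, Pistoia and Vaira \cite{EGPV} obtained solutions that concentrate at the origin only.

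We need some notation. With $\ga=\sqrt{m^2-\mu}$ and $C_\mu=(N(N-2))^{m/2}(\ga/m)^m$, the function
\[
V^\mu(x)=C_\mu\big(|x|^{1-\ga/m}+|x|^{1+\ga/m}\big)^{-m}
\]
solves $-\De V-\mu|x|^{-2}V=V^{2^*-1}$ in $\R^N$. Set $V^\mu_\si=\si^{-m}V^\mu(\cdot/\si)$, $U=V^0$ and $U_{\de,\xi}=\de^{-m}U((\cdot-\xi)/\de)$. The parameter $\eps$ tends to $0^+$ along an interval or a sequence. A \emph{two-bubble family} is a family of solutions of \eqref{pro}, defined for small $\eps$, with
\begin{equation}\label{shape}
u_\eps=V^\mu_\si-U_{\de,\xi}+o(1)\ \text{ in }D^{1,2}(\R^N),\qquad \si,\de\to0,\quad \xi\in\Om,\quad\liminf|\xi|>0 .
\end{equation}
This is the shape considered in \cite{BG}, but we prescribe no rates and we let $\xi$ approach $\pa\Om$.

We always assume that $\mu\to\mu_*\in(-\infty,m^2)$. For $N\ge4$ we also assume that
\[
\tau:=\lim_{\eps\to0}\frac{\mu}{\omega(\eps)}\in[-\infty,\infty]\ \text{ exists, where }\ 
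\omega(\eps)=\begin{cases}4/|\ln\eps|,&N=4,\\ c_N\,\eps^{\frac{N-4}{N-2}},&N\ge5.\end{cases}
\]
The constant $c_N>0$ is fixed in Section 2. The limit always exists along a subsequence. For $N=3$ we set $\tau=0$. A central role is played by the condition
\begin{equation}\tag{P}\label{P}
|\mu|\,\eps^{-\frac{N-1}{N-2}}\to\infty .
\end{equation}
As in \cite{EGPV}, our existence results exclude the negative resonant values
\[
\cR=\Big\{m^2\Big(1-\frac{j(N-2+j)}{N-1}\Big):\ j=2,3,\dots\Big\}\subset(-\infty,-m^2).
\]
Finally, let $G(x,y)=|x-y|^{2-N}-H(x,y)$ be the Green's function of $-\De$ in $\Om$, and
\[
R(x)=H(x,x),\qquad \varphi(x,y)=\sqrt{R(x)R(y)}+G(x,y).
\]

\begin{theorem}\label{thm1}
There is $c(\Om)>0$ with the following property. If \eqref{P} holds and $\mu_*\notin\cR$, then a two-bubble family exists in each of the following cases.
\begin{itemize}
\item[a)] $N=3$ and $\mu_*<c(\Om)$, or $N\ge4$ and $-\infty\le\tau<c(\Om)$.
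\item[b)] $\Om$ is not contractible and $\mu_*=0$.
\end{itemize}
If $\mu_*=\tau=0$, the family can be chosen so that $\varphi(0,\xi)\to\min\varphi(0,\cdot)$ and $\de$, $\si^{\ga/m}$ are of order $\eps^{1/(N-2)}$. If $\tau=-\infty$, it can be chosen so that $|\xi|\to\max_{\overline\Om}|x|$.
\end{theorem}

Neither \eqref{P} nor the upper bounds on $\mu$ can be dropped.

\begin{theorem}\label{thm2}
Suppose that a two-bubble family exists.
\begin{itemize}
\item[a)] If \eqref{P} fails, then $\nabla_x\varphi(0,\xi_*)=\nabla_y\varphi(0,\xi_*)=0$ for some $\xi_*\in\Om\setminus\{0\}$. This is impossible if $\Om$ is convex and $\Om=-\Om$.
\item[b)] Let $N\ge4$. Then $\mu_*\le0$. If $\tau=+\infty$, then $|x|^{N-2}R(x)$ has a critical point in $\Om\setminus\{0\}$. This is impossible if $\Om$ is star-shaped with respect to $0$.
\end{itemize}
\end{theorem}

In the ball the upper threshold can be computed. For $N\ge4$ and $0<t<1$ let $s(t)$ be the positive root of $s^2+2t^{2-N}s=(1+t^2)(1-t^2)^{1-N}$, and put
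\[
T(t,s)=mt^2\,\frac{(1-t^2)^{2-N}-s^2}{\big(s^2+(t^{2-N}-1)s\big)^{\frac{N-4}{N-2}}},\qquad \tau^*=\max_{0<t<1}T(t,s(t))\in(0,\infty).
\]

\begin{theorem}\label{thm3}
Let $\Om=B(0,1)$.
\begin{itemize}
\item[a)] Let $N\ge4$, $\mu_*\notin\cR$ and $\tau\ne\tau^*$. A two-bubble family exists if and only if \eqref{P} holds and $\tau<\tau^*$.
\item[b)] If $N=3$ and $\mu_*$ is close enough to $\frac14$, there is no two-bubble family.
\end{itemize}
\end{theorem}

For $\mu=\mu_0\eps^\al$ with $\mu_0,\al>0$, condition \eqref{P} means $\al<\frac{N-1}{N-2}$. If $\al>\frac{N-4}{N-2}$, then $\tau=0$. Otherwise $N\ge5$ and $\tau\in\{\mu_0/c_N,+\infty\}$. So the theorems contain the following statement.

\begin{corollary}\label{cor}
Let $N\ge3$, $\al>0$ and $\mu=\mu_0\eps^\al$. Two-bubble families exist for all $\Om$ and all $\mu_0>0$ if and only if
\[
\frac{N-4}{N-2}<\al<\frac{N-1}{N-2}.
\]
In a noncontractible domain they exist for all $\mu_0>0$ and $0<\al<\frac{N-1}{N-2}$.
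\end{corollary}

In particular, \cite[Theorem 1.1]{BG} fails in the ball for $\al\ge\frac{N-1}{N-2}$. The reason is that the translations of the central bubble enter the approximate kernel as $\mu\to0$. Orthogonality to them is used in Step 2 of the proof of \cite[Proposition 3.1]{BG}, but it is not imposed there. The negative bubble exerts a force of order $\eps$ on the central one, and the Hardy term can only answer with a force of order $|\mu|/\si$. This leads to \eqref{P}. The obstruction is absent for the symmetric configurations of \cite{BG,BG3}.

We do not settle existence for $\mu_*\in\cR$, or for $\tau=\tau^*$ in the ball. In the other cases left open above, such as $N=3$ and $\mu_*\ge c(\Om)$, we only have finite dimensional criteria: a sufficient one in Proposition~\ref{locmin} and a necessary one in Theorem~\ref{class}. The latter lists all possible rates and locations.

In our range $\eps$ may be smaller than every power of $|\mu|$, and the two scales need not be comparable. We therefore do not expand the energy. Instead we obtain the reduced equations from local Pohozaev identities, an idea used for instance in \cite{PWY}, together with pointwise estimates in the spirit of \cite{DHR}. We solve these equations by Wa\.zewski's principle \cite{Co}. The Hardy energy of a shifted bubble already appears in the tower construction of \cite{BG}. For critical problems with regular coefficients, weighted Robin functions occur in \cite{MP}, and concentration at the boundary in \cite{ACP,CY}.

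Section 2 introduces the limiting function. Section 3 contains the reduction and the proofs of the theorems. The asymptotic form of the reduced equations is derived in the appendix.

\section{Notations and preliminary results}

We write $L_\mu=-\De-\mu|x|^{-2}$, $p=2^*-1$, $f_\eps(s)=|s|^{p-1-\eps}s$, $F_\eps(s)=\int_0^sf_\eps$ and
\[
J_\eps(u)=\frac12\int_\Om\Big(|\nabla u|^2-\mu\frac{u^2}{|x|^2}\Big)-\int_\Om F_\eps(u).
\]
The norm of $D^{1,2}(\R^N)$ is $\|\cdot\|$, and $P$ is the orthogonal projection onto $H_0^1(\Om)$. The unit sphere is $\bS$. We put $d=d(\xi)=\operatorname{dist}(\xi,\pa\Om)$, and $\nu=-\nabla d$ near $\pa\Om$. The notation $A\asymp B$ means $A=O(B)$ and $B=O(A)$.

\begin{proposition}[\cite{BE,DGG}]\label{kernel}
If $\mu\notin\cR\cup\{0\}$, the kernel of $L_\mu-p(V^\mu)^{p-1}$ in $D^{1,2}(\R^N)$ is spanned by $x\cdot\nabla V^\mu+mV^\mu$. If $\mu=0$, it is spanned by this function and $\pa_1U,\dots,\pa_NU$.
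\end{proposition}

Let $\ga_*=\sqrt{m^2-\mu_*}$ and $\kappa=(\ga_*/m)^{N-2}$. A change of variables gives
\begin{equation}\label{mass}
\int_{\R^N}(V^{\mu_*})^{2^*}=\frac{\kappa\ga_*}m\int_{\R^N}U^{2^*}.
\end{equation}

We use two singular solutions of $L_{\mu_*}$ that vanish on $\pa\Om$; compare \cite{GR}. The first is the solution $\Ga$ of $L_{\mu_*}\Ga=0$ in $\Om\setminus\{0\}$ with $\Ga-|x|^{-m-\ga_*}\in H^1(\Om)$. The second is the Green's function $G_*(\cdot,\xi)$, $\xi\ne0$. It is of class $H^1$ near $0$, and $L_{\mu_*}G_*(\cdot,\xi)$ is $2m|\bS|$ times the Dirac mass at $\xi$. For $\xi\in\pa\Om$ we put $G_*(\cdot,\xi)=0$. By the maximum principle, $\Ga>0$ and $|x|^{-m-\ga_*}-\Ga\asymp|x|^{\ga_*-m}$. The means of $\Ga$ and $G_*(\cdot,\xi)$ over small spheres $|x|=r$ are
\begin{equation}\label{means}
r^{-m-\ga_*}-\frac m{\ga_*}h\,r^{\ga_*-m}\qquad\text{and}\qquad\frac m{\ga_*}\Ga(\xi)\,r^{\ga_*-m}.
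\end{equation}
The first formula defines $h>0$. The second follows from Green's identity for $\Ga$ and $G_*(\cdot,\xi)$ on $\Om\setminus B(0,r)$.

For $N\ge4$ let $R_*=R$. For $N=3$, Hadamard's parametrix gives smooth symmetric functions $H_*,H_1$ on $(\Om\setminus\{0\})^2$ with
\begin{equation}\label{had}
G_*(x,y)=|x-y|^{-1}+H_1(x,y)|x-y|-H_*(x,y),
\end{equation}
and we let $R_*(x)=H_*(x,x)$. If $\mu_*=0$, then $\kappa=1$, $h=R(0)$, $\Ga=G(\cdot,0)$ and $R_*=R$. As $d\to0$,
\begin{equation}\label{robin}
R_*=(2d)^{2-N}(1+o(1)),\qquad \tfrac12\nabla R_*=(N-2)(2d)^{1-N}(\nu+o(1)).
\end{equation}
For $R$ see \cite{Rey}. The same holds for $R_*$, because the potential is bounded near $\pa\Om$ and becomes $O(d^2)$ after rescaling by $d$.

Next we set
\[
\oeps=\frac{\eps}{2N|\bS|}\int_{\R^N}U^{2^*},\qquad
\la(Y)=\begin{cases}0,&N=3,\\ \frac12Y^2\ln(1/Y),&N=4,\\ \frac{1}{2m|\bS|}(Y/C_0)^{2/m}\int_{\R^N}U^2,&N\ge5.\end{cases}
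\]
For $N\ge5$ we define $c_N$ by $\omega(\eps)=\oeps/\la(\sqrt{\oeps})$. Then in all dimensions
\begin{equation}\label{tau}
\mu\,\la(b\sqrt{\oeps})/\oeps\to\tau b^{2/m}\qquad\text{locally uniformly in }b>0 .
\end{equation}

Suppose that $\tau$ is finite. For $N\ge4$ this forces $\mu_*=0$. For $a,b>0$ and $\xi\in\Om\setminus\{0\}$ define
\[
\Phi(a,b,\xi)=ha^2+2\Ga(\xi)ab+R_*(\xi)b^2-\frac{\tau b^{2/m}}{|\xi|^2}-2\kappa\ln a-2\ln b .
\]
The equations $\pa_a\Phi=\pa_b\Phi=0$ read
\begin{equation}\label{ab}
ha^2+\Ga ab=\kappa,\qquad R_*b^2+\Ga ab-\frac{\tau b^{2/m}}{m|\xi|^2}=1 .
\end{equation}
Let $\Om^+=\{\xi\in\Om\setminus\{0\}:|\xi|^2R_*(\xi)>\tau\}$ if $N=3,4$, and $\Om^+=\Om\setminus\{0\}$ if $N\ge5$. On $\Om^+$ put $\psi(\xi)=\inf_{a,b}\Phi(a,b,\xi)$.

\begin{lemma}\label{psi}
Let $\tau$ be finite.
\begin{itemize}
\item[a)] For $\xi\in\Om^+$ the system \eqref{ab} has exactly one solution $(a,b)$. The function $\psi$ is smooth, and $\nabla\psi(\xi)=\nabla_\xi\Phi(a,b,\xi)$. If $\mu_*=\tau=0$, then $R(0)a^2=R(\xi)b^2$ and $\psi=2+2\ln\varphi(0,\cdot)$.
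\item[b)] There is $c(\Om)>0$ such that for $\mu_*,\tau<c(\Om)$ some compact set $D_0\subset\Om^+$ satisfies
\begin{equation}\label{well}
\min_{D_0}\psi<\min_{\pa D_0}\psi .
\end{equation}
If $\mu_*,\tau\le0$, we can take $D_0$ to contain all global minimum points of $\psi$.
\end{itemize}
\end{lemma}

\begin{proof}
a) For $\xi\in\Om^+$ the function $\Phi$ is coercive in $(\ln a,\ln b)$, so the infimum is attained. The first equation in \eqref{ab} defines $a=a(b)$ with $a'<0$. The second becomes
\[
g(b):=R_*b^2-ha(b)^2-\frac{\tau b^{2/m}}{m|\xi|^2}+\kappa-1=0 .
\]
If $\tau\le0$, then $g'>0$. If $\tau>0$, then $m\ge1$ and $\kappa=1$, so $(b^{-2}g)'>0$. Hence the solution is unique and nondegenerate, and the implicit function theorem applies. For $\mu_*=\tau=0$, \eqref{ab} gives $R(0)a^2=R(\xi)b^2$ and $ab\,\varphi(0,\xi)=1$.

b) Let $\mu_*,\tau\le0$. Then $G_*\le G$, so $R_*\ge R\ge\min R>0$. An upper bound on $\Phi$ therefore confines $(a,b)$ to a compact set, and then bounds $\Ga(\xi)$ and $R(\xi)$. Thus $\psi\to\infty$ at $0$ and at $\pa\Om$, and every large compact set satisfies \eqref{well}. The inequality \eqref{well} persists for small positive $\tau$ or $\mu_*$, since $\Phi$ depends continuously on these parameters.
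\end{proof}

\section{Solutions with two bubbles concentrating at different points}

\subsection{The finite dimensional reduction}

Our parameters are $q=(\si,\ze,\de,\xi)$. If $\mu_*=0$, then $\ze\in\R^N$ and $|\ze|\le1$. If $\mu_*\ne0$, then $\ze=0$ is not a variable, and all statements about it are to be omitted. We put
\[
W=W_0-U_{\de,\xi},\qquad W_0(x)=\si^{-m}V^{\mu_*}(x/\si-\ze),\qquad X=C_\mu\si^\ga,\qquad Y=C_0\de^m .
\]
A family $q=q_\eps$ is \emph{admissible} if
\[
\si\to0,\qquad \de/d(\xi)\to0,\qquad \si^\eps\to1,\qquad\de^\eps\to1,\qquad\liminf|\xi|>0 .
\]

Let $D_i$ run through the operators $\si\pa_\si$, $\pa_{\ze_j}$, $\de\pa_\de$, $\de\pa_{\xi_j}$. Fix $0\le\chi\in C_c^\infty(\{1<|x|<2\})$ with $\chi\not\equiv0$. Put $Z_i=\si^{-2}\chi(x/\si)D_iW$ for the parameters $\si,\ze$, and $Z_i=\de^{-2}\chi((x-\xi)/\de)D_iW$ for $\de,\xi$. By scaling, $Z_i$ and $D_jZ_i$ are bounded in $L^{2N/(N+2)}$. Up to $o(1)$, the matrix $\mathcal M=(\int Z_jD_iW)_{ij}$ consists of two uniformly positive definite Gram matrices. We consider the equation
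\begin{equation}\label{proj}
L_\mu u=f_\eps(u)+E,\qquad E=\sum_ic_iZ_i,\qquad u\in H^1_0(\Om).
\end{equation}

\begin{proposition}\label{red}
Let $\mu_*\notin\cR$. Let $\cO_\eps$ be compact sets of parameters such that every family $q_\eps\in\cO_\eps$ is admissible. For small $\eps$ there is a $C^1$ map $q\mapsto(\phi,c)$ on a neighborhood of $\cO_\eps$ such that $u=PW+\phi$ solves \eqref{proj} and $\int Z_i\phi=0$ for all $i$. Moreover $\|u-W\|+\|\phi\|+|c|\to0$ uniformly on $\cO_\eps$.
\end{proposition}

\begin{proof}
For an admissible family, $W-PW$ and $D_iW-PD_iW$ tend to $0$ in $D^{1,2}(\R^N)$, and $\int U_{\de,\xi}^2|x|^{-2}\to0$. Using $\si^\eps,\de^\eps\to1$ we obtain
\[
L_\mu PW-f_\eps(PW)\to0\ \text{ in }H^{-1}(\Om),\qquad f_\eps'(PW)-pW_0^{p-1}-pU_{\de,\xi}^{p-1}\to0\ \text{ in }L^{N/2}(\Om).
\]
The operator
\[
\mathcal L(\phi,c)=\Big(L_\mu\phi-f'_\eps(PW)\phi-\sum c_iZ_i,\ \Big(\int Z_i\phi\Big)_i\Big)
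\]
is Fredholm of index zero. We claim that it has a uniformly bounded inverse. Otherwise $\mathcal L(\phi,c)\to0$ and $\|\phi\|+|c|=1$ along a sequence. Rescale $\phi$ at either bubble. A weak limit solves the linearized equation of Proposition~\ref{kernel}, with coefficient $\mu_*$ or $0$. Its right-hand side is the limiting combination of the rescaled $Z_i$. Testing with the kernel shows that $c\to0$. So the weak limit lies in the kernel, and it vanishes by the orthogonality conditions. Hence $\int f_\eps'(PW)\phi^2\to0$. Testing with $\phi$ and using Hardy's inequality gives $\|\phi\|\to0$, a contradiction.

The maps $f_\eps':L^{2^*}(\Om)\to L^{N/2}(\Om)$ are uniformly continuous on bounded sets, uniformly in $\eps$. The contraction principle and the implicit function theorem now give the result.
\end{proof}

Let $q$ be admissible, and let $u=W+o(1)$ be any solution of \eqref{proj} with $c\to0$. With $z=x-\xi$ we define
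\begin{align*}
\cP_X&=-\frac1{2m\ga|\bS|}\int_{B(0,2\si)}E\,(x\cdot\nabla u+mu),&\cP_\ze&=-\si\int_{B(0,2\si)}E\,\nabla u,\\
\cP_Y&=-\frac1{2m^2|\bS|}\int_{B(\xi,2\de)}E\,(z\cdot\nabla u+mu),&\cP_\xi&=-\frac1{2m|\bS|}\int_{B(\xi,2\de)}E\,\nabla u .
\end{align*}
We also put
\[
\Sigma=\eps+X^2+Y^2d^{2-N}+|\mu|\la(Y),\qquad k(\ze)=\mathrm{p.v.}\int_{\R^N}U^2(y-\ze)\frac{y}{|y|^4}\,dy .
\]
The map $k$ is continuous and $k(0)=0$. Reflection in $\ze^\perp$ shows that $\ze\cdot k(\ze)>0$ for $\ze\ne0$. The next result is proved in the appendix. It holds for $\mu_*\in\cR$ as well.

\begin{proposition}\label{key}
For such $u$ we have
\begin{align}
\cP_X&=hX^2+\Ga(\xi)XY-\kappa\oeps+o(\eps+X^2+XY),\label{PX}\\
\cP_Y&=R_*(\xi)Y^2+\Ga(\xi)XY-\oeps-\frac{\mu\la(Y)}{m|\xi|^2}+o(\Sigma),\label{PY}\\
\cP_\xi&=\tfrac12\nabla R_*(\xi)Y^2+\nabla\Ga(\xi)XY+\mu\la(Y)\frac{\xi}{|\xi|^4}+o(\Sigma+Y^2d^{1-N}).\label{Pxi}
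\end{align}
If $\mu_*=0$, then $\cP_\ze=\mu(k(\ze)+o(1))+\mathcal E$ with $\mathcal E=o(X^2+XY)$. If in addition $Y=O(X)$, then
\begin{equation}\label{force}
\mathcal E=2m|\bS|\,\si\big(\tfrac12X^2\nabla R(0)+XY\nabla_xG(0,\xi)+o(X^2)\big).
\end{equation}
\end{proposition}

For $\mu_*=0$ we deduce that
\begin{equation}\label{Pze}
\cP_\ze=\mu(k(\ze)+o(1))
\end{equation}
in two situations. The first is $X^2+Y^2=O(|\mu|)$. The second is that \eqref{P} holds, $X^2\asymp\eps$ and $Y=O(X)$. Indeed, for $|\mu|\ge\eps$ the second situation is contained in the first. For $|\mu|<\eps$ we have $\ga=m+O(\eps)$, so $\si\asymp\eps^{1/(N-2)}$ and $\mathcal E=O(\si\eps)=o(|\mu|)$.

In the setting of Proposition~\ref{red} let $I(q)=J_\eps(PW+\phi)$. Then $D_iI=\int E\,D_iu$ and $\int Z_jD_i\phi=-\int\phi\,D_iZ_j=o(1)$. So the vector $DI=(D_iI)_i$ equals $(\mathcal M+o(1))c$, and critical points of $I$ yield solutions of \eqref{pro}. By the local $C^1$ convergence \eqref{loc} of the rescaled solutions, the vector
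\[
\cP=\big(2m\ga|\bS|\cP_X,\ \cP_\ze,\ 2m^2|\bS|\cP_Y,\ 2m|\bS|\de\,\cP_\xi\big)
\]
also equals $(\mathcal M+o(1))c$. Therefore
\begin{equation}\label{grad}
\cP=DI+o(|DI|).
\end{equation}

The components of $\cP$ have very different sizes, so \eqref{grad} does not determine those of $DI$ one by one. The next proposition gets around this. We take
\[
\cO_\eps=\{q:\ X_-\le X\le X_+,\ \ Y_-\le Y\le Y_+,\ \ |\ze|\le1,\ \ \xi\in D\},
\]
where $X_\pm$, $Y_\pm$ and $D$ may depend on $\eps$. The set $D\neq\emptyset$ is compact and bounded by smooth hypersurfaces whose normals are linearly independent where they meet. Let $D^-$ be either empty or a smooth component of $\pa D$. For $\xi\in\pa D$, let $\mathcal N(\xi)$ be the set of nonzero nonnegative combinations of the outer normals at $\xi$. On $D^-$ we use the inner normal instead.

\begin{proposition}\label{block}
Let $\mu_*\notin\cR$ and $\mu\neq0$, and assume the following for small $\eps$.
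\begin{itemize}
\item[(i)] Every family in $\cO_\eps$ is admissible and satisfies \eqref{Pze}. Moreover $\pm\cP_X>0$ for $X=X_\pm$, and $\pm\cP_Y>0$ for $Y=Y_\pm$.
\item[(ii)] Either $D^-=\emptyset$, or $\mu>0$ and $D^-$ is not a strong deformation retract of $D$.
\item[(iii)] There is no sequence $\eps\to0$, $q\in\cO_\eps$ with
\begin{equation}\label{bad}
\xi\in\pa D,\qquad|\cP_X|+|\cP_Y|=o(\Sigma),\qquad \cP_\xi=-n+o(|n|),\quad n\in\mathcal N(\xi).
\end{equation}
\end{itemize}
Then there is a two-bubble family with parameters in $\cO_\eps$.
\end{proposition}

\begin{proof}
Define the exit face $\cO^-$ to be $\{|\ze|=1\}$ if $\mu<0=\mu_*$, and $\{\xi\in D^-\}$ otherwise. It is not a strong deformation retract of $\cO_\eps$. To each face of $\cO_\eps$ attach a unit normal $n_l$, the inner one on $\cO^-$ and the outer one elsewhere.

\emph{Step 1.} There is $q\in\cO_\eps$ with
\begin{equation}\label{kkt}
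DI(q)+\sum t_ln_l=0,\qquad t_l\ge0,
\end{equation}
where the sum runs over the faces containing $q$. Suppose not. The normals at $q$ are linearly independent, so $0$ is not in the convex hull of these normals and $DI(q)$. Hence some vector has negative scalar product with all of them. The frame $(D_i)$ only multiplies each of the four groups of variables by a positive factor. So a partition of unity gives a smooth vector field along which $I$ decreases at a positive rate, and which points strictly outward on $\cO^-$ and strictly inward on the other faces. Every orbit leaves $\cO_\eps$ through $\cO^-$, and the exit time is continuous by transversality. This yields a strong deformation retraction onto $\cO^-$, a contradiction.

\emph{Step 2.} For small $\eps$, \eqref{kkt} implies $DI(q)=0$. Otherwise, along a sequence, choose among the groups $\si,\ze,\de,\xi$ the one in which $DI$ has the largest norm. By \eqref{grad}, this group of $\cP$ equals $-n+o(|n|)$, where $n\ne0$ is the corresponding part of $\sum t_ln_l$. For $\si$, $\ze$ and $\de$ this contradicts (i). For $\xi$, \eqref{grad} and \eqref{Pxi} also give
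\[
|\cP_X|+|\cP_Y|\le C\de|\cP_\xi|\le C\de\Sigma/d=o(\Sigma),
\]
which contradicts (iii).

Thus $c=0$ and $u$ solves \eqref{pro}. By \eqref{Pze} we have $k(\ze)\to0$, so $\ze\to0$. Since $V^\mu\to V^{\mu_*}$ in $D^{1,2}(\R^N)$, we obtain \eqref{shape}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

In this subsection \eqref{P} holds and $\mu_*\notin\cR$.

\begin{proposition}\label{locmin}
Let $\tau$ be finite, and let the compact set $D_0\subset\Om^+$ satisfy \eqref{well}. Then there is a two-bubble family with $\xi\in D_0$, $\psi(\xi)\to\min_{D_0}\psi$ and $X\asymp Y\asymp\sqrt\eps$.
\end{proposition}

\begin{proof}
Write $X=a\sqrt{\oeps}$ and $Y=b\sqrt{\oeps}$. By Proposition~\ref{key} and \eqref{tau},
\begin{equation}\label{lim}
\frac2{\oeps}\,(\cP_X,\cP_Y,\cP_\xi)\to(a\pa_a\Phi,\ b\pa_b\Phi,\ \nabla_\xi\Phi)
\end{equation}
uniformly for $(a,b,\xi)$ in compact sets. Take a regular value $l$ of $\psi$ between the two sides of \eqref{well}, and let $D=\{\xi\in D_0:\psi\le l\}$ and $D^-=\emptyset$. Let $a,b$ range over $[\eta,K]$. By the form of \eqref{ab}, the sign conditions in (i) hold if we choose first $K$ large and then $\eta$ small, independently of $l$. Along a sequence satisfying \eqref{bad}, the limit of $(a,b,\xi)$ solves \eqref{ab}. So $2\cP_\xi/\oeps$ tends to $\nabla\psi$, which is a positive multiple of the outer normal. This contradicts \eqref{bad}. Hence Proposition~\ref{block} applies. Finally we let $l\downarrow\min_{D_0}\psi$ and use a diagonal argument.
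\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For finite $\tau$, part a) and the statement on $\mu_*=\tau=0$ follow from Lemma~\ref{psi} and Proposition~\ref{locmin}. Two cases remain, both with $N\ge4$.

\emph{Case 1: $\tau=-\infty$.} Define a small $Y_0$ by $|\mu|\la(Y_0)=\oeps$. Then $Y_0^2=o(\eps)$ and $Y_0\ge\eps^C$. Let $l\in(0,\max_{\overline\Om}|x|)$ be a regular value of $|x|$ on $\pa\Om$. With $K$ large and then $\eta$ small, take $D^-=\emptyset$ and
\[
X_\pm=K^{\pm1}\sqrt{\oeps},\quad Y_\pm=K^{\pm1}Y_0,\quad D=\{\xi\in\Om:|\xi|\ge l,\ d(\xi)\ge d_0\},\quad d_0^{N-1}=\eta Y_0^2/\oeps .
\]
Then $d_0\to0$. On $\cO_\eps$ we have $Y^2d^{1-N}=O(\eps)$ and $Y^2d^{2-N}=O(\eps d_0)=o(\eps)$. In particular $\de/d\to0$, all families are admissible, $\Sigma\asymp\eps$, and
\[
\cP_X=hX^2-\kappa\oeps+o(\eps),\qquad \cP_Y=\frac{|\mu|\la(Y)}{m|\xi|^2}-\oeps+o(\eps).
\]
So (i) holds for a large $K$ that does not depend on $\eta$.

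Suppose that \eqref{bad} holds and $\xi\to\xi_*$. Then $\mu\la(Y)=-m|\xi|^2\oeps+o(\eps)$. Write $n=\oeps(t_1\nu-t_2\xi/|\xi|)$ with $t_1,t_2\ge0$, where $t_1=0$ unless $d=d_0$, and $t_2=0$ unless $|\xi|=l$. Put $\beta=(N-2)(2d)^{1-N}Y^2/\oeps$. By \eqref{Pxi} and \eqref{robin},
\[
(\beta+t_1)\,\nu=\Big(\frac m{|\xi|}+t_2\Big)\frac\xi{|\xi|}+o(1),
\]
where the left side is to be read as $0$ if $\xi_*\in\Om$. Hence $\xi_*\in\pa\Om$ and $\nu(\xi_*)=\xi_*/|\xi_*|$. Since $l$ is a regular value, $|\xi_*|>l$. So $t_2=0$, $d=d_0$ and $\beta\le m/l+o(1)$. But $d=d_0$ gives $\beta\ge(N-2)2^{1-N}K^{-2}\eta^{-1}$, a contradiction for small $\eta$. Thus Proposition~\ref{block} applies. We conclude by a diagonal argument as $l\uparrow\max_{\overline\Om}|x|$.

\emph{Case 2: $\Om$ is not contractible, $\mu_*=0$ and $0<\tau\le\infty$.} Here $\mu>0$ and $\eps=o(\mu)$. For small fixed $l,d_0>0$ take
\[
D=\{\xi\in\Om:|\xi|\ge l,\ d(\xi)\ge d_0\},\qquad D^-=\{|\xi|=l\}.
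\]
A strong deformation retraction of $D$ onto $D^-$ would extend to one of $\{d\ge d_0\}$ onto a ball. Then $\Om$ would be contractible. So (ii) holds. With $K$ large and then $\eta$ small, let
\[
X_-=\eps,\qquad X_+=K\sqrt\eps,\qquad Y_-=\eta\sqrt\eps,\qquad Y_+=\sqrt\mu .
\]
All families are admissible, and \eqref{Pze} holds because $X^2+Y^2=O(\mu)$. For $X=X_-$ we have $\cP_X=-\oeps+o(\eps)$. For $Y=Y_+$ we have $\cP_Y=R(\xi)\mu+o(\mu)$. The signs at $X_+$ and $Y_-$ follow from \eqref{PX}, \eqref{PY} and the choice of $K$ and $\eta$. This proves (i).

Suppose that \eqref{bad} holds. Then
\[
\oeps=hX^2+\Ga XY+o(\Sigma),\qquad RY^2=hX^2+\frac{\mu\la(Y)}{m|\xi|^2}+o(\Sigma),
\]
so $\Sigma=O(Y^2)$. Along a subsequence $X/Y\to s$, $\oeps/Y^2\to\theta$ and $\mu\la(Y)/Y^2\to\beta\ge0$. At the limit point, again called $\xi$, we have
\[
\theta=hs^2+\Ga s,\qquad R=hs^2+\frac{\beta}{m|\xi|^2},\qquad \frac{\cP_\xi}{Y^2}\to w:=\frac12\nabla R+s\nabla\Ga+\beta\frac\xi{|\xi|^4}.
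\]
Suppose first that $d(\xi)=d_0$. Since $s^2+\beta\le CR$, \eqref{robin} gives $\nu\cdot w>0$ for small $d_0$. This contradicts \eqref{bad}.

Now let $|\xi|=l$. If $\theta>0$, then \eqref{tau} gives $\tau\theta^{1-1/m}=\beta\le Cl^2$. For $N=4$ or $\tau=\infty$ this is impossible when $l$ is small. In the other cases it forces $\theta$ to be small. So $\theta\to0$ as $l\to0$, uniformly over all such sequences. Since $|\xi\cdot\nabla\Ga|\le C\Ga$ near $0$,
\[
\xi\cdot w=\tfrac12\xi\cdot\nabla R+s\,\xi\cdot\nabla\Ga+m(R-hs^2)\ge mR(\xi)-Cl-C\theta>0
\]
for small $l$. On $D^-$ the vector $n$ is a positive multiple of $\xi$, so this contradicts \eqref{bad} too. Hence (iii) holds, and Proposition~\ref{block} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

We first classify the two-bubble families. Neither \eqref{P} nor $\mu_*\notin\cR$ is assumed.

\begin{theorem}\label{class}
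Every sequence in a two-bubble family has a subsequence along which $\xi\to\xi_*$ and one of the following holds.
\begin{itemize}
\item[(A)] $\tau$ is finite, $\xi_*\in\Om$, and $(X/\sqrt{\oeps},Y/\sqrt{\oeps},\xi)$ tends to a critical point of $\Phi$.
\item[(B)] $Y^2/\eps\to\infty$, the point $\xi_*\in\Om$ is critical for $|x|^{N-2}R_*(x)$, and
\[
\mu\la(Y)/Y^2\to m|\xi_*|^2R_*(\xi_*),\qquad XY/\oeps\to\kappa/\Ga(\xi_*).
\]
For $N=3$ this forces $R_*(\xi_*)=0$ and $\nabla R_*(\xi_*)=0$. For $N\ge4$ it forces $\mu_*=0$ and $\tau>0$.
\item[(C)] $\tau=-\infty$, $\xi_*\in\pa\Om$, $\nu(\xi_*)=\xi_*/|\xi_*|$, and
\[
X^2/\oeps\to\kappa/h,\qquad|\mu|\la(Y)/\oeps\to m|\xi_*|^2,\qquad (2d)^{N-1}\oeps/Y^2\to2|\xi_*| .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Since $u_\eps=0$ outside $\Om$, we have $\de/d\to0$. Passing to the limit in the equation for $\si^mu_\eps(\si\cdot)$ gives $L_{\mu_*}V^{\mu_*}=(\lim\si^{m\eps})(V^{\mu_*})^p$. So $\si^\eps\to1$, and likewise $\de^\eps\to1$. Hence Proposition~\ref{key} applies with $\ze=0$ and $c=0$, and all the quantities $\cP$ vanish. By \eqref{PX}, $X^2=O(\eps)+o(Y^2)$. We may assume that $Y/\sqrt{\oeps}\to b\in[0,\infty]$.

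Let $b>0$. Then \eqref{PY} gives $\Sigma=O(Y^2d^{2-N})$, so \eqref{Pxi} and \eqref{robin} exclude $d\to0$. If $b<\infty$, then $\mu\la(Y)=O(\eps)$, so $\tau$ is finite. Also $X\asymp\sqrt\eps$ by \eqref{PX}, and \eqref{lim} gives (A).

If $b=\infty$, then $X=o(Y)$, and \eqref{PX}, \eqref{PY} give the two limits in (B). Now \eqref{Pxi} yields $\frac12\nabla R_*+mR_*\xi_*/|\xi_*|^2=0$ at $\xi_*$, which is the criticality condition. For $N\ge4$ the function $\la(Y)/Y^2$ is decreasing and tends to $\infty$ as $Y\to0$. Therefore $\mu\to0^+$ and $\tau\ge m|\xi_*|^2R(\xi_*)>0$.

Let $b=0$. Then $X^2/\oeps\to\kappa/h$. If $\xi_*\in\Om$, then \eqref{Pxi} gives $\mu\la(Y)=o(\eps)$, which contradicts \eqref{PY}. So $d\to0$. Now \eqref{Pxi} gives $Y^2d^{1-N}=O(\eps+|\mu|\la(Y))$, hence $Y^2d^{2-N}=o(\Sigma)$. By \eqref{PY}, $-\mu\la(Y)/\oeps\to m|\xi_*|^2$. Thus $N\ge4$, and $\tau=-\infty$ because $\la(Y)=o(\la(\sqrt{\oeps}))$. Finally \eqref{Pxi} becomes
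\[
(N-2)(2d)^{1-N}\frac{Y^2}{\oeps}\,\nu\to\frac{m\xi_*}{|\xi_*|^2},
\]
which completes (C).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
a) Take a sequence with $\mu=O(\eps^{(N-1)/(N-2)})$. Then $\mu_*=\tau=0$ and $R_*=R>0$, so (A) holds along a subsequence. By Lemma~\ref{psi}, $\nabla_y\varphi(0,\xi_*)=0$ and $X/Y\to\sqrt{R(\xi_*)/R(0)}$. Moreover $\si XY\asymp\eps^{(N-1)/(N-2)}$. Since $\cP_\ze=0$ and $k(0)=0$, we have $\mathcal E=o(|\mu|)=o(\si XY)$. So \eqref{force} gives
\[
0=\frac12\sqrt{\frac{R(\xi_*)}{R(0)}}\,\nabla R(0)+\nabla_xG(0,\xi_*)=\nabla_x\varphi(0,\xi_*).
\]
If $\Om=-\Om$, then $\nabla R(0)=0$. The function $(x-\xi_*)\cdot\nabla_xG(x,\xi_*)+(N-2)G(x,\xi_*)$ is harmonic in $\Om$. If $\Om$ is convex, it is nonpositive on $\pa\Om$, hence in $\Om$. Since $G>0$, this implies $\nabla_xG(0,\xi_*)\ne0$, a contradiction.

b) If $\tau=+\infty$, only (B) is possible, and then $\mu_*=0$. As $\mu_*>0$ would imply $\tau=+\infty$, we have $\mu_*\le0$. The function $x\cdot\nabla_xH+y\cdot\nabla_yH+(N-2)H$ is harmonic in $x$ and equals $-(x\cdot\nu)\pa_\nu G(x,y)$ for $x\in\pa\Om$. In a star-shaped domain it is therefore positive. Taking $y=x$ gives $x\cdot\nabla R+(N-2)R>0$, which excludes (B).
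\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

We write $t=|\xi|$.

\begin{proof}[Proof of part a)]
Condition \eqref{P} is necessary by Theorem~\ref{thm2}. The cases $\tau=\pm\infty$ are covered by Theorems~\ref{thm1} and \ref{thm2}. So let $\tau$ be finite. Then $h=\kappa=1$, $R=(1-t^2)^{2-N}$ and $\Ga=t^{2-N}-1$. With $s=a/b$, the system \eqref{ab} is equivalent to
\[
b^{-2}=s^2+\Ga s,\qquad\tau=T(t,s).
\]
At a solution we have
\[
\tfrac t2\,\pa_t\Phi=b^2\big(\tfrac t2R'+t\Ga's+m(R-s^2)\big)=mb^2\big((1+t^2)(1-t^2)^{1-N}-2t^{2-N}s-s^2\big).
\]
This has the sign of $s(t)-s$. Since $T$ is strictly decreasing in $s$, it has the sign of $\tau-T(t,s(t))$.

As $t\to0$ we have $s(t)\sim t^{N-2}/2$, so $T(t,s(t))\to0^+$. As $t\to1$ we have $s(t)^2\sim2(1-t^2)^{1-N}$, so $T(t,s(t))\to-\infty$. Thus $\tau^*$ is positive and is attained at some $t^*$.

If $\tau>\tau^*$, then $\Phi$ has no critical point, so (A) is impossible. So are (B), because the ball is star-shaped, and (C). If $\tau<\tau^*$, let $D_0=\{t^*\le|\xi|\le t_1\}$ with $t_1$ close to $1$. This annulus lies in $\Om^+$. For $N=4$ the reason is that $t^2R$ is increasing and exceeds $T$. Since $\psi'(t^*)<0<\psi'(t_1)$, Proposition~\ref{locmin} applies.
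\end{proof}

\begin{proof}[Proof of part b)]
Here $\kappa=2\ga_*$ is small, say $\kappa\le\frac12$, and $\Ga=t^{-1/2}(t^{-\ga_*}-t^{\ga_*})$. For $j\ge0$ let $\ga_j=((j+\frac12)^2-\mu_*)^{1/2}\in[j,j+\frac12]$ and $w_j=(j+\frac12)/\ga_j\ge1$. For two points on the same ray with radii $r<t$, separation of variables gives
\[
G_*=(rt)^{-1/2}\sum_jw_j\big((r/t)^{\ga_j}-(rt)^{\ga_j}\big).
\]
We subtract $(t-r)^{-1}=(rt)^{-1/2}\sum_j(r/t)^{j+1/2}$ and let $r\to t$. Since $\ga_j=j+\frac12+O(1/j)$, we get
\[
tR_*=\sum_jw_jt^{2\ga_j}-\sum_j(w_j-1).
\]
The term $j=0$ contributes $1-(1-t^\kappa)/\kappa$ to $tR_*$, and $(\kappa^{-1}-1)(1-t^\kappa)\ge0$ to $t^2R_*'$. Hence
\[
tR_*\le\frac1{1-t^2}-2(1-\sqrt t),\qquad t^2R_*'\ge\sum_{j\ge1}(2j-1)t^{2j+1}\ge\frac{t^3}{(1-t^2)^2}.
\]
In particular $R_*'>0$, which excludes (B). Alternative (C) does not occur for $N=3$. At a solution of \eqref{ab} we have $\Ga ab\le\kappa$ and $R_*b^2\ge\frac12$. So $R_*>0$, which forces $t\ge\frac1{16}$. There $R_*'/R_*\ge t^2/(1-t^2)$ and $-\Ga'/\Ga\le C/(1-t)$, with $C$ independent of $\kappa$. For small $\kappa$ we conclude that
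\[
\tfrac12\pa_t\Phi=\tfrac12R_*'b^2+\Ga'ab\ge\frac{t^2}{4(1-t^2)}-\frac{C\kappa}{1-t}>0 .
\]
This excludes (A).
\end{proof}

\appendix
\section{Appendix}

We prove Proposition~\ref{key}. It suffices to argue along a subsequence of any given sequence. So we assume that bounded quantities converge, and in particular that $\xi\to\xi_*\in\overline\Om\setminus\{0\}$. We extend $u$ by zero and put $\La=X+Y$.

We use the standard small energy estimate. If $w\ge0$ satisfies $-\De w\le C(w+w^p)$ in the unit ball and $\|w\|_{L^{2^*}}$ is small, then $w\le C\|w\|_{L^{2^*}}$ in the ball of half the radius. We apply it to rescalings of $|u|$, and note that the rescaled $E$ is $o(1)$ in $L^\infty$. Since $u-W\to0$ in $L^{2^*}$, elliptic regularity gives
\begin{equation}\label{loc}
\si^mu(\si\cdot)-V^{\mu_*}(\cdot-\ze)\to0\ \text{ in }C^1_{loc}(\R^N\setminus\{0\}),\qquad \de^mu(\xi+\de\cdot)\to-U\ \text{ in }C^1_{loc}(\R^N),
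\end{equation}
and $u\to0$ locally uniformly in $\overline\Om\setminus\{0,\xi_*\}$. Let $\varrho=\min\{|x|,|x-\xi|\}$ and apply the estimate on $B(x,\varrho/2)$. For every $\eta>0$ we find $K>4$ such that, for small $\eps$,
\begin{equation}\label{weak}
\varrho^m|u|\le\eta\qquad\text{outside }\{\si/K<|x|<K\si\}\cup B(\xi,K\de).
\end{equation}

With $r=|x|=e^t$ and $v=r^mu$, equation \eqref{proj} becomes an equation on the cylinder $\R\times\bS$:
\begin{equation}\label{cyl}
-v_{tt}-\De_\bS v+\ga^2v=e^{m\eps t}f_\eps(v)+r^{m+2}E .
\end{equation}

\begin{lemma}\label{neck}
For $\ga$ in a compact subset of $(0,\infty)$ there is $\eta\in(0,1)$ with the following property. Let $0\le w\le\eta$ be a continuous $H^1$ function on $[t_0,t_1]\times\bS$ that satisfies weakly
\[
-w_{tt}-\De_\bS w+\ga^2w\le\beta w,\qquad\beta:=w^{1/m}+\eta e^{2(t-t_1)}.
\]
Then $w\le3e^{-\ga(t-t_0)}\max w(t_0,\cdot)+3e^{-\ga(t_1-t)}\max w(t_1,\cdot)$.
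\end{lemma}

\begin{proof}
For small $\eta$ we have $\beta\le3\ga^2/4$. So the maximum principle holds, and it gives $w\le\eta(e^{-\ga(t-t_0)/2}+e^{-\ga(t_1-t)/2})$. Put $\theta=\min\{2,\ga/(2m)\}\le\ga$, $g_0=e^{-\theta(t-t_0)}$ and $g_1=e^{-\theta(t_1-t)}$. For small $\eta$ we get $\beta\le\frac{\ga\theta}3(g_0+g_1)$. The function $\Theta=e^{-\ga(t-t_0)}(2-g_0+g_1)$ lies between $e^{-\ga(t-t_0)}$ and $3e^{-\ga(t-t_0)}$, and
\[
-\Theta''+\ga^2\Theta\ge\ga\theta(g_0+g_1)e^{-\ga(t-t_0)}\ge\beta\Theta .
\]
Its mirror image is a supersolution as well. The claim follows by comparison.
\end{proof}

Let $\bar v(t)$ be the mean of $v$ over $\bS$, and put
\[
A(t)=\frac{e^{\ga t}}{2\ga}(\ga\bar v-\bar v'),\qquad B(t)=\frac{e^{-\ga t}}{2\ga}(\ga\bar v+\bar v').
\]

\begin{lemma}\label{point}
For a small fixed $r_0>0$,
\begin{gather}
|u|\le C(V^\mu_\si+\La|x|^{\ga-m})\ \text{ in }B(0,r_0),\qquad|u|\le C(U_{\de,\xi}+\La)\ \text{ in }\Om\setminus B(0,r_0),\label{upper}\\
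u=X\Ga-YG_*(\cdot,\xi_*)+o(\La)\qquad\text{in }C^1_{loc}(\overline\Om\setminus\{0,\xi_*\}).\label{outer}
\end{gather}
The radius $\rho=\frac{r_0}2(X/\La)^{1/(2\ga)}$ satisfies $\rho/\si\to\infty$, and
\begin{equation}\label{AB}
A(\ln\rho)=X+o(X),\qquad B(\ln\rho)=-\frac m\ga\big(hX+\Ga(\xi)Y\big)+o(\La).
\end{equation}
\end{lemma}

\begin{proof}
Let $M=\La+\max\{|u|:\varrho\ge r_0\}$, so that $M\to0$. By \eqref{weak}, \eqref{cyl} and Kato's inequality, Lemma~\ref{neck} applies to $|v|$ on $K\si\le r\le r_0$. It also applies on $r\le\si/K$, where we let $t_0\to-\infty$. For small $r_0$ it applies, with $m$ in place of $\ga$, to $|x-\xi|^m|u|$ on $K\de\le|x-\xi|\le r_0$. There the Hardy potential is bounded and accounts for the second term of $\beta$. Together with \eqref{loc}, this proves \eqref{upper} with $M$ in place of $\La$.

For $2\si\le e^t\le r_0$ we therefore have $-\bar v''+\ga^2\bar v=g$ with $|g|\le C(Xe^{-\ga t}+Me^{\ga t})^{1+1/m}$. Moreover $2\ga A'=e^{\ga t}g$ and $2\ga B'=-e^{-\ga t}g$. By \eqref{loc}, $A(\ln K\si)/X\to1$ as first $\eps\to0$ and then $K\to\infty$. The part of the bound on $g$ that involves $X$ contributes $O(XK^{-\ga/m})$ to $A(t)-A(\ln K\si)$. Hence, if $e^t/\si\to\infty$ and $e^t\le r_0$,
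\begin{equation}\label{ode}
\begin{aligned}
A(t)&=X+o(X)+O\big(M^{1+1/m}e^{(2+1/m)\ga t}\big),\\
B(t)&=B(\ln r_0)+O\big(M^{1+1/m}+X^{1+1/m}e^{-(2+1/m)\ga t}\big).
\end{aligned}
\end{equation}

Let $X/M\to a$, $Y/M\to b$ and $u/M\to w$ in $C^1_{loc}(\overline\Om\setminus\{0,\xi_*\})$. By the upper bound, $u/M\to w$ in $L^1$ near $\xi_*$ as well. We have $\int U^p=2m|\bS|C_0$. So \eqref{loc} and dominated convergence show that, away from $0$, $(f_\eps(u)+E)/M$ tends to $-2m|\bS|b$ times the Dirac mass at $\xi_*$. Now test the equation with smooth functions that vanish on $\pa\Om$ and near $0$. It follows that $w+bG_*(\cdot,\xi_*)$ is annihilated by $L_{\mu_*}$ in $\Om\setminus\{0\}$ and vanishes on $\pa\Om$. This includes the case $\xi_*\in\pa\Om$. Since $w=O(|x|^{-m-\ga_*})$ near $0$, separation of variables and Hardy's inequality show that this function is a multiple of $\Ga$. By \eqref{ode} at $t=\ln r_0$, it equals $a\Ga$.

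If $a=b=0$, then $w=0$, contrary to the definition of $M$. So $M\asymp\La$, which proves \eqref{upper} and \eqref{outer}. Finally $(\rho/\si)^{2\ga}\asymp(X\La)^{-1}\to\infty$. At $t=\ln\rho$ the $O$-terms in \eqref{ode} are $o(X)$ and $o(\La)$ respectively. The value $B(\ln r_0)$ is given by \eqref{outer} and \eqref{means}. This proves \eqref{AB}.
\end{proof}

For a sphere $|z|=r$ with outer normal $n$, where $z$ is the position relative to its center, put
\[
Q_r(w)=\int_{|z|=r}\Big(\pa_nw\,(z\cdot\nabla w+mw)-\frac r2|\nabla w|^2\Big),\qquad S_r(w)=\int_{|z|=r}\Big(\pa_nw\,\nabla w-\frac12|\nabla w|^2n\Big).
\]
If $w=a|z|^{2-N}+w_0$ with $w_0$ harmonic in the ball, then
\begin{equation}\label{res}
Q_r(w)=-2m^2|\bS|\,a\,w_0|_{z=0},\qquad S_r(w)=-2m|\bS|\,a\,\nabla w_0|_{z=0}.
\end{equation}
If $N=3$ and $w=a|z|^{-1}+a'|z|+w_0$ with $w_0\in C^1$, then \eqref{res} holds in the limit $r\to0$.

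\begin{proof}[Proof of Proposition \ref{key}]
\emph{Step 1: dilations at the origin.} Multiply \eqref{cyl} by $v_t=r^m(x\cdot\nabla u+mu)$ and integrate over $t<\ln\rho$. By \eqref{upper} and gradient estimates there is no contribution from $t=-\infty$. We obtain
\[
2m\ga|\bS|\cP_X=\int_{\{\ln\rho\}\times\bS}\Big(\frac12\big(v_t^2-|\nabla_\bS v|^2-\ga^2v^2\big)+\rho^{m\eps}F_\eps(v)\Big)-m\eps\int_{B(0,\rho)}F_\eps(u).
\]
By \eqref{mass}, $m\eps\int_{B(0,\rho)}F_\eps(u)=2m\ga|\bS|\kappa\oeps+o(\eps)$.

The functions $(X\La)^{-1/2}v(\ln\rho+s,\cdot)$ are bounded by $Ce^{-\ga s}$ for $s<\ln2$. They converge there in $C^1_{loc}$ to a solution of the linear equation. By the growth bound, the nonradial modes of the limit are multiples of $e^{\ga_js}$, where $\ga_j=(\ga_*^2+j(j+N-2))^{1/2}$. Such modes contribute nothing to the quadratic boundary term. Also $F_\eps(v)=o(X\La)$ at $t=\ln\rho$. So the boundary integral equals
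\[
-2\ga^2|\bS|A(\ln\rho)B(\ln\rho)+o(X\La).
\]
Now \eqref{AB} gives \eqref{PX}.

\emph{Step 2: translations at the origin, for $\mu_*=0$.} We claim that
\begin{equation}\label{tr}
\cP_\ze=\mu\si\ \mathrm{p.v.}\!\int_{B(0,\rho)}\frac{x\,u^2}{|x|^4}+\mathcal E,\qquad \mathcal E:=\si S_\rho(u)+\si\int_{|x|=\rho}\Big(\frac{\mu u^2}{2|x|^2}+F_\eps(u)\Big)n .
\end{equation}
This follows on multiplying \eqref{proj} by $\nabla u$, provided that small spheres around $0$ do not contribute. For $N=3$ this needs an argument, which we give for all $N$.

Let $\tilde u=\si^mu(\si\cdot)$ and $w(y)=\tilde u(y)-\tilde u(y')$, where $y'$ is the reflection of $y$ in $\{y_j=0\}$. Near $0$ we have $|\tilde u|\le C|y|^{\ga-m}$, and $\ga\to m$. So $-\De w=\beta w$ with $|\beta|\le\frac18|y|^{-2}$ in a small fixed ball. By Hardy's inequality the maximum principle holds. The function $y_j|y|^{-1/2}$ is a supersolution in the half ball $y_j>0$, and $|w|\le Cy_j$ on the boundary of the half ball by \eqref{loc}. Therefore $|w|\le C|y|^{1/2}$ and $|\nabla w|\le C|y|^{-1/2}$ near $0$.

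The $j$-th component of the quadratic boundary terms vanishes for functions that are even in $y_j$. For $\tilde u$ on $|y|=s$ it is thus $O(s^{N-5/2-|\ga-m|})$, which tends to $0$ with $s$. The term with $F_\eps$ also tends to $0$. This proves \eqref{tr}.

The same bounds give $|\tilde u^2(y)-\tilde u^2(y')|\,|y|^{-3}\le C|y|^{-11/4}$ near $0$. Moreover $|\tilde u|\le CV^\mu$ in $B(0,\rho/\si)$ by \eqref{upper}. By dominated convergence, the first term in \eqref{tr} is $\mu(k(\ze)+o(1))$. The bounds in Step 1 give $\mathcal E=O(\si X\La/\rho)=o(X\La)$. If $Y=O(X)$, then $\rho\asymp1$, and \eqref{force} follows from \eqref{outer} and \eqref{res}.

\emph{Step 3: identities at $\xi$.} Let $z=x-\xi$ and $B_r=B(\xi,r)$. If $\xi_*\in\Om$, we keep $r$ small and fixed, let $\eps\to0$, and then let $r\to0$. If $\xi_*\in\pa\Om$, we take $r=d/2$. Multiplying \eqref{proj} by $z\cdot\nabla u+mu$ and by $\nabla u$ gives
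\begin{align*}
2m^2|\bS|\cP_Y&=Q_r(u)+r\int_{\pa B_r}\Big(\frac{\mu u^2}{2|x|^2}+F_\eps(u)\Big)-m\eps\int_{B_r}F_\eps(u)-\mu\int_{B_r}\frac{\xi\cdot x}{|x|^4}u^2,\\
2m|\bS|\cP_\xi&=S_r(u)+\int_{\pa B_r}\Big(\frac{\mu u^2}{2|x|^2}+F_\eps(u)\Big)n+\mu\int_{B_r}\frac{x}{|x|^4}u^2 .
\end{align*}
Here $m\eps\int_{B_r}F_\eps(u)=2m^2|\bS|\oeps+o(\eps)$. For either of the two smooth weights $g$ in front of $u^2$ in the volume integrals, we claim that
\begin{equation}\label{vol}
\mu\int_{B_r}gu^2=2m|\bS|\,g(\xi)\,\mu\la(Y)+O(r\Sigma)+o(\Sigma),
\end{equation}
where the constant in $O$ does not depend on $r$.

For $N=3$, \eqref{upper} gives $\int_{B_r}u^2\le Cr\La^2$. For $N\ge5$ we use \eqref{loc} in $B(\xi,K\de)$ and \eqref{upper} outside this ball, and let $K\to\infty$. For $N=4$, \eqref{loc} and \eqref{upper} give
\[
|\De(u+U_{\de,\xi})|\le o(1)\,\de^{-3}(1+|z|/\de)^{-5}+C(Y|z|^{-2}+\La)\qquad\text{in }B_r .
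\]
Green's representation in $B_r$ then yields
\[
|u+U_{\de,\xi}|\le o(1)U_{\de,\xi}+C(Y|z|^{-1}+\La+Yr^{-2}).
\]
So $\|u+U_{\de,\xi}\|_{L^2(B_r)}\le o(\la(Y)^{1/2})+Cr^2X$. We also have $\int_{B_r}U_{\de,\xi}^2=2|\bS|\la(Y)+O(Y^2|\ln r|)$, and $\mu Y^2\ln r=o(\Sigma)$ for both choices of $r$. This proves \eqref{vol}.

\emph{Step 4: the boundary terms for $\xi_*\in\Om$.} We insert \eqref{outer}. The terms with $F_\eps$ are $o(\La^2)$. If $\mu_*=0$, so are the terms with $\mu u^2$, and \eqref{res} gives
\begin{equation}\label{bd}
\begin{aligned}
Q_r(u)&=2m^2|\bS|\big(R_*(\xi)Y^2+\Ga(\xi)XY\big)+o(\Sigma),\\
S_r(u)&=2m|\bS|\big(\tfrac12\nabla R_*(\xi)Y^2+\nabla\Ga(\xi)XY\big)+o(\Sigma).
\end{aligned}
\end{equation}
If $N=3$, we use \eqref{had} and the remark after \eqref{res}. Then \eqref{bd} holds up to an error that is $o(\Sigma)$ as $r\to0$. The terms with $\mu u^2$ are $O(r\La^2)+o(\La^2)$, because the leading part of $u^2$ is radial and $\int_{\pa B_r}n=0$.

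If $N\ge4$ and $\mu_*\ne0$, then $Y^2=o(\Sigma)$, so the right sides of \eqref{bd} are $o(\Sigma)$. Near $\pa B_r$ we have $u=X\Ga+o(\Sigma^{1/2})$ in $C^1$, so all boundary terms are $O(r\Sigma)+o(\Sigma)$. In each case \eqref{PY} and \eqref{Pxi} follow as $r\to0$.

\emph{Step 5: the boundary terms for $\xi_*\in\pa\Om$.} Let $\La'=X+Yd^{2-N}$ and $b=\lim Yd^{2-N}/\La'$. By \eqref{upper}, the functions $u(\xi+dy)/\La'$ are bounded by $C(|y|^{2-N}+1)$ on bounded sets. As in the proof of Lemma~\ref{point}, they converge in $C^1$ away from $y=0$. The limit is $-b$ times the Green's function of a half-space with pole at distance $1$ from the boundary, plus a bounded harmonic function with zero boundary values. The latter vanishes. So \eqref{res} gives
\begin{align*}
Q_r(u)&=2m^2|\bS|(2d)^{2-N}Y^2+o(d^{N-2}\La'^2),\\
S_r(u)&=2m|\bS|(N-2)(2d)^{1-N}Y^2\nu+o(d^{N-3}\La'^2).
\end{align*}
On $\pa B_r$ we have $u^2+F_\eps(u)=o(\La'^2/d^2)$, so the other boundary terms are absorbed by these errors. Finally $d^{N-2}\La'^2=O(\Sigma)$, $d^{N-3}\La'^2=O(X^2+Y^2d^{1-N})$ and $XY=o(\Sigma)$. In view of \eqref{robin} and \eqref{vol}, this proves \eqref{PY} and \eqref{Pxi}.
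\end{proof}

\end{document}
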